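\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\gl{\mathfrak{gl}}
\def\so{\mathfrak{so}}
\def\osp{\mathfrak{osp}}
\def\lb{[\![}
\def\rb{]\!]}
\def\cH{{\cal H}}
\def\cE{{\cal E}}
\def\cO{{\cal O}}
\def\tl{\tilde\lambda}
\newcommand{\pa}[1]{\langle #1\rangle}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf The parastatistics Fock representations of $\osp(2m+1|2n)$\\[1mm]
and Young's orthogonal form}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The irreducible representations $V(p)$ of $\osp(2m+1|2n)$ with lowest weight
$[-\frac p2,\ldots,-\frac p2|\frac p2,\ldots,\frac p2]$ have an orthonormal Gelfand-Zetlin basis,
in which the generators act by Clebsch-Gordan coefficients times explicit reduced matrix elements.
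Stoilova and Van der Jeugt obtained this result by a computer-assisted solution of a system of
recurrence relations. A short proof by hand is given here. Each squared reduced matrix element is
written as a product over the boxes of a Young diagram. Two elementary identities for this product
are matched with the entries of Young's orthogonal form. A single induction then yields the
unitarity of $V(p)$, its branching to $\gl(m|n)$, and the reduced matrix elements with their signs.
\end{abstract}

\noindent Running title: Parastatistics and Young's orthogonal form

\section{Introduction}

Parafermions and parabosons~\cite{Green} are creation and annihilation operators subject to triple
relations. Palev~\cite{Palev} showed that $m$ parafermions and $n$ parabosons, suitably combined,
generate the Lie superalgebra $\osp(2m+1|2n)$. The Fock space of order $p$ of such a system is an
irreducible lowest weight representation $V(p)$. To compute in it, one needs an orthonormal basis
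and the matrices of the generators.

These were found for $m=0$ in~\cite{paraboson}, for $n=0$ in~\cite{parafermion}, for $m=n=1$
in~\cite{NS}, and in general by Stoilova and Van der Jeugt~\cite[Proposition~4 and Theorem~5]{SV}.
The method of~\cite{SV} starts from the character of an induced module. Explicit $\gl(m|n)$
Clebsch-Gordan coefficients (CGCs) are inserted in a defining relation, and the resulting
recurrences are solved with Maple. The signs are then determined and the triple relations are
verified. The details of these computations are not printed. In related work, Loday and
Popov~\cite{LP} studied the $\gl(m|n)$ structure of the algebra of creation operators, and Bisbo and
Van der Jeugt~\cite{BV} constructed raising operators for $m=0$ by extremal projectors, starting
from the known branching. We know of no other derivation of the general matrix elements.

In this paper the theorem of~\cite{SV} is proved without evaluating any CGC and without knowing the
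character in advance. The point is to use the relations between creation and annihilation operators
for all indices at once, as one identity on a tensor product. Apart from the unknowns, this identity
contains only a Jucys-Murphy operator and a transposition. Their matrices depend on the contents of
two boxes, so rows and columns, and hence parafermions and parabosons, are treated together.

Several ideas are borrowed. The reduction to reduced matrix elements, and the formulas to be proved,
come from~\cite{paraboson,parafermion,SV}. Proposition~\ref{young} is Young's orthogonal form, with
the usual Jucys-Murphy argument~\cite{OV} adapted to our phases. The use of a rational function with
poles at the corners of a diagram goes back to Kerov~\cite{Kerov}. Computing Gram matrices level by
level is familiar from vector coherent state theory~\cite{Hecht}.

Section~2 fixes the notation for the algebra. Section~3 contains the proof: subsection~3.1 deals
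with tensor products, subsection~3.2 with the product formula, and subsection~3.3 with the
induction. Section~4 returns to the Fock space and treats other phase conventions. A brief summary
ends the paper.

\section{The Lie superalgebra $\osp(2m+1|2n)$ and its subalgebra $\gl(m|n)$}

Put $r=m+n$, and let $\pa j=0$ for $1\le j\le m$ and $\pa j=1$ for $m<j\le r$. By~\cite{Palev},
$\osp(2m+1|2n)$ is the Lie superalgebra with generators $c_j^\pm$ of degree $\pa j$ and relations
\begin{equation}
\lb\lb c_j^\xi,c_k^\eta\rb,c_l^\epsilon\rb=
2\epsilon^{\pa l}\bigl(\delta_{kl}\delta_{\epsilon,-\eta}\,c_j^\xi
-(-1)^{\pa k\pa l}\delta_{jl}\delta_{\epsilon,-\xi}\,c_k^\eta\bigr),
\qquad \xi,\eta,\epsilon=\pm .
\label{triple}
\end{equation}
The elements $h_k=\frac12\lb c_k^+,c_k^-\rb$ span a Cartan subalgebra. The relations are preserved
by the antilinear map with $(c_j^\pm)^\dagger=c_j^\mp$ and $(ab)^\dagger=b^\dagger a^\dagger$.

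Fix a positive integer $p$ and define
\begin{equation}
E_{jk}=\tfrac12\lb c_j^+,c_k^-\rb+\tfrac p2(-1)^{\pa j}\delta_{jk}.
\label{E}
\end{equation}
By~\eqref{triple} these elements satisfy the standard relations of $\gl(m|n)$, the constant term
being a multiple of the supertrace. Moreover
\begin{equation}
E_{jk}^\dagger=E_{kj},\qquad \lb E_{jk},c_l^+\rb=\delta_{kl}\,c_j^+ .
\label{tensor}
\end{equation}
We shall use~\eqref{E} in the form
\begin{equation}
c_k^-c_j^+=p\,\delta_{jk}+(-1)^{\pa j\pa k}\bigl(c_j^+c_k^--2E_{jk}\bigr).
\label{swap}
\end{equation}

\section{Explicit construction of the representations $V(p)$}

\subsection{General considerations}

The module $V(p)$ is the irreducible $\osp(2m+1|2n)$ module generated by a vector $|0\rangle$ with
\[
c_j^-|0\rangle=0,\qquad \lb c_j^-,c_k^+\rb|0\rangle=p\,\delta_{jk}|0\rangle ,
\]
so that $E_{jk}|0\rangle=0$. Like every irreducible lowest weight module of real weight, it carries
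a nondegenerate contravariant Hermitian form: $|0\rangle$ has norm~1 and $c_j^-$ is adjoint to
$c_j^+$. We do not assume that this form is positive. Let $V_d$ be the span of the vectors
$c_{j_1}^+\cdots c_{j_d}^+|0\rangle$, and let $V_{-1}=0$. Then $V(p)$ is the sum of the $V_d$, and
$\sum_jE_{jj}$ acts on $V_d$ as $d$. Hence the $V_d$ are mutually orthogonal $\gl(m|n)$ modules, and
the form is nondegenerate on each of them.

Let $W$ be the natural $\gl(m|n)$ module, with orthonormal basis $e_1,\ldots,e_r$. For any module
$L$, the space $W\otimes L$ has the product form and the action
\begin{equation}
E_{jk}(e_l\otimes v)=\delta_{kl}\,e_j\otimes v+(-1)^{(\pa j+\pa k)\pa l}e_l\otimes E_{jk}v .
\label{coprod}
\end{equation}
Let $\cH$ be the set of partitions $\lambda$ with $\lambda_{m+1}\le n$, identified with their
diagrams. The box in row $i$ and column $j$ has {\em content} $j-i$. We write $\lambda\to\nu$ if
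$\lambda,\nu\in\cH$ and $\nu$ is $\lambda$ with one box added. The following standard facts are all
that we need about $\gl(m|n)$.
\begin{enumerate}
\item \cite{BR,Sergeev,JHKR} Let the symmetric group act on $W^{\otimes d}$ by graded permutations.
Then $W^{\otimes d}=\bigoplus L_\lambda\otimes S^\lambda$, summed over $\lambda\in\cH$ with
$|\lambda|=d$. Here $S^\lambda$ is the Specht module and $L_\lambda$ is the irreducible module with
highest weight
\begin{equation}
(\lambda_1,\ldots,\lambda_m\,|\,t_1,\ldots,t_n),\qquad t_j=\max\{0,\lambda'_j-m\}.
\label{hw}
\end{equation}
Thus $L_\lambda$ has a positive definite form with $E_{jk}^\dagger=E_{kj}$. One has
$W\otimes L_\lambda\cong\bigoplus_{\lambda\to\nu}L_\nu$.
\item \cite{OV} The sum of all transpositions acts on $S^\lambda$ as the sum of the contents
of~$\lambda$.
\item \cite{CGC} The module $L_\lambda$ has an orthonormal Gelfand-Zetlin (GZ) basis $|\mu)$, in
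which the $E_{jk}$ have real matrices. It is labelled by the GZ patterns
$\mu=(\mu_{is})_{1\le i\le s\le r}$ with top row~\eqref{hw}, which record the branching along
$\gl(m|n)\supset\gl(m|n-1)\supset\cdots\supset\gl(m)\supset\cdots\supset\gl(1)$. The eigenvalue of
$E_{kk}$ on $|\mu)$ is $\sum_i\mu_{ik}-\sum_i\mu_{i,k-1}$.
\end{enumerate}
Let $v_\lambda$ be the highest weight vector in this basis. Adding a box to $\lambda$ raises exactly
one of the $r$ labels~\eqref{hw} by one. If it is the $k$th, we write $\nu=\lambda^{+k}$ and
$\lambda=\nu^{-k}$.

For $\nu=\lambda^{+k}$, let $\sum_je_j\otimes v^j$ be a highest weight vector of
$L_\nu\subset W\otimes L_\lambda$, and take the largest $j$ with $v^j\ne0$. By~\eqref{coprod}, $v^j$
is annihilated by all $E_{ab}$ with $a<b$. So it is a multiple of $v_\lambda$, and comparing weights
gives $j=k$ (cf.~\cite{GIW}). There is therefore a unique isometric module map
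$\iota_{\lambda\nu}:L_\nu\to W\otimes L_\lambda$ with
\begin{equation}
\iota_{\lambda\nu}v_\nu=\alpha\,e_k\otimes v_\lambda+\sum_{j<k}e_j\otimes v^j,\qquad \alpha>0 .
\label{lead}
\end{equation}
The CGCs are its matrix entries, the real numbers $C(j;\mu|\mu')$ in
\[
\iota_{\lambda\nu}|\mu')=\sum_{j,\mu}C(j;\mu|\mu')\,e_j\otimes|\mu).
\]
We call $\alpha$ the {\em leading coefficient}.

Define operators $X$ on $W\otimes L$ and $P$ on $W\otimes W\otimes L$ by
\[
X(e_j\otimes v)=\sum_k(-1)^{\pa j\pa k}e_k\otimes E_{jk}v,\qquad
P(e_j\otimes e_k\otimes v)=(-1)^{\pa j\pa k}e_k\otimes e_j\otimes v .
\]
The graded transposition $P$ is a self-adjoint involution commuting with $\gl(m|n)$. On
$W\otimes W\otimes L$, put $X_1=1\otimes X$, and let $X_2$ be the operator $X$ belonging to the
module $W\otimes L$. Substituting~\eqref{coprod} in the definition of $X_2$ gives
\begin{equation}
X_2=P+PX_1P .
\label{JM}
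\end{equation}
By induction on $d$, the operator $X$ on $W\otimes W^{\otimes d}$ is thus the sum of the
transpositions that move the first factor. Facts~1 and~2 then show that
\begin{equation}
X\,\iota_{\lambda\nu}=x\,\iota_{\lambda\nu},\qquad x=\hbox{the content of the box }\nu/\lambda .
\label{content}
\end{equation}
In particular $X$ is self-adjoint on $W\otimes L_\lambda$.

For $\kappa\to\lambda\to\nu$, put
\[
w_{\kappa\lambda\nu}=(1\otimes\iota_{\kappa\lambda})\,\iota_{\lambda\nu}v_\nu
\in W\otimes W\otimes L_\kappa .
\]
From now on $x$ denotes the content of $\nu/\lambda$ and $y$ that of $\lambda/\kappa$. Between
$\kappa$ and $\nu$ there is at most one diagram other than $\lambda$. When it exists we call it
$\tl$, write $\lambda=\kappa^{+k}$ and $\tl=\kappa^{+l}$, and put
\[
\beta=(-1)^{\pa k\pa l}\sqrt{1-(x-y)^{-2}} .
\]

\begin{prop}[Young's orthogonal form]
\label{young}
One has
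\[
\langle w_{\kappa\lambda\nu},Pw_{\kappa\lambda\nu}\rangle=\frac1{x-y},\qquad
\langle w_{\kappa\tl\nu},Pw_{\kappa\lambda\nu}\rangle=\beta .
\]
\end{prop}

\begin{proof}
Write $w=w_{\kappa\lambda\nu}$ and $\tilde w=w_{\kappa\tl\nu}$. We have $X_2w=xw$ and $X_1w=yw$
by~\eqref{content}, and $X_2P-PX_1=1$ by~\eqref{JM}. Hence $(x-y)\langle w,Pw\rangle=1$.

The vectors $w,\tilde w$ form an orthonormal basis of the highest weight vectors of type $\nu$ in
$W\otimes W\otimes L_\kappa$. So $Pw=w/(x-y)+b\tilde w$ with $|b|^2=1-(x-y)^{-2}$. As $P$ is
self-adjoint, we may assume $l<k$. By~\eqref{lead}, the coefficient of
$e_k\otimes e_l\otimes v_\kappa$ is zero in $w$ and positive in $\tilde w$. In $Pw$ it is
$(-1)^{\pa k\pa l}$ times the coefficient of $e_l\otimes e_k\otimes v_\kappa$ in $w$, which is
positive. Therefore $b=\beta$.
\end{proof}

\subsection{The expressions $G_k$}

Let $\cE_a$ be 1 for even $a$ and 0 for odd $a$, and let $\cO_a=1-\cE_a$. All congruences are
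modulo~2. For a partition $\lambda$ and an integer $a$, of which only the parity matters, consider
the rational function
\begin{equation}
F^a_\lambda(z)=(\cO_a\,p-z)\prod_{(i,j)\in\lambda}\Bigl(1+\frac{(-1)^{i-a}}{z-j+i}\Bigr).
\label{F}
\end{equation}
If the box $\nu/\lambda$ lies in row $a$ and has content $x$, define
\begin{equation}
g(\lambda,\nu)=F^a_\lambda(x),\qquad
G(\lambda,\nu)=G_k(\lambda)=\sigma_k(\lambda)\sqrt{g(\lambda,\nu)}\qquad(\nu=\lambda^{+k}),
\label{G}
\end{equation}
with the signs
\begin{equation}
\sigma_k(\lambda)=1\quad(1\le k\le m),\qquad
\sigma_{m+k}(\lambda)=(-1)^{t_{k+1}+\cdots+t_n}\quad(1\le k\le n).
\label{sigma}
\end{equation}
Let $\cH^p$ be the set of $\lambda\in\cH$ with $\lambda_1\le p$.

\begin{prop}
\label{ident}
Let $\lambda\in\cH^p$ and $\lambda\to\nu$. Then $g(\lambda,\nu)$ is finite. It is positive if
$\nu\in\cH^p$ and zero otherwise. Furthermore,
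\begin{equation}
G(\lambda,\nu)^2=p-2x+\sum_{\kappa\to\lambda}\frac{G(\kappa,\lambda)^2}{x-y}.
\label{diag}
\end{equation}
If $\tl\in\cH^p$ is a second diagram with $\tl\to\nu$, and $\kappa=\lambda\cap\tl$, then
\begin{equation}
G(\lambda,\nu)\,G(\tl,\nu)=\beta\,G(\kappa,\lambda)\,G(\kappa,\tl).
\label{off}
\end{equation}
\end{prop}

\begin{proof}
The product~\eqref{F} telescopes along rows. Row $i$ contributes $(z+i)/(z-\lambda_i+i)$ if
$i\equiv a$, and $(z-\lambda_i+i-1)/(z+i-1)$ otherwise. So the prefactor and the first $q$ rows
together give
\begin{equation}
\phi_a(z)\,(z+q)^{\cE_{q-a}}\,
\frac{\prod_{i\le q,\ i\not\equiv a}(z-\lambda_i+i-1)}{\prod_{i\le q,\ i\equiv a}(z-\lambda_i+i)},
\qquad
\phi_a(z)=\begin{cases}p-z&(a\hbox{ odd}),\\ -1&(a\hbox{ even}).\end{cases}
\label{rows}
\end{equation}
Take $q$ larger than the length of $\lambda$, so that~\eqref{rows} equals $F^a_\lambda(z)$.

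Let $\nu/\lambda$ lie in row $a$, so that $x=\lambda_a-a+1$. At $z=x$, the factors of the fraction
in~\eqref{rows} are negative for $i<a$ and positive for $i\ge a$, and $x+q>0$. Hence
$g(\lambda,\nu)$ is a positive multiple of $(-1)^{a-1}\phi_a(x)$. Also $x\le p$, with equality only
if $a=1$ and $\lambda_1=p$. This proves the first assertions. In $F^{a+1}_\lambda$ the numerator
factor with $i=a$ vanishes at $x$, and no denominator factor does, so
\begin{equation}
F^{a+1}_\lambda(x)=0 .
\label{zero}
\end{equation}

Now consider $F_\lambda=F^0_\lambda+F^1_\lambda$. By~\eqref{rows} its poles are simple and lie among
the points $\lambda_i-i$. If row $i$ has no removable box, the factor $z-\lambda_i+i$ cancels
against the numerator factor of row $i+1$, or against $z+q$ when $i=q$. So the only possible poles
are the contents $y$ of the removable boxes $\lambda/\kappa$. For such a box, in row $b$,
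\begin{equation}
F^a_\lambda(z)=F^a_\kappa(z)\Bigl(1+\frac{(-1)^{a-b}}{z-y}\Bigr).
\label{step}
\end{equation}
The residue of $F_\lambda$ at $y$ is thus $F^b_\kappa(y)-F^{b+1}_\kappa(y)=g(\kappa,\lambda)$,
by~\eqref{zero} applied to $\kappa\to\lambda$. At infinity, the products in~\eqref{F} for $a=0$ and
$a=1$ are $1\pm D/z+O(z^{-2})$, with the same constant $D$ and opposite signs. Hence
$F_\lambda(z)=p-2z+O(z^{-1})$, and therefore
\[
F_\lambda(z)=p-2z+\sum_{\kappa\to\lambda}\frac{g(\kappa,\lambda)}{z-y}.
\]
Setting $z=x$ and using~\eqref{zero} gives~\eqref{diag}.

For~\eqref{off}, let $\nu/\lambda=\tl/\kappa$ lie in row $a$ and $\lambda/\kappa=\nu/\tl$ in row
$b$. By~\eqref{step},
\[
g(\lambda,\nu)=g(\kappa,\tl)\Bigl(1+\frac{(-1)^{a-b}}{x-y}\Bigr),\qquad
g(\tl,\nu)=g(\kappa,\lambda)\Bigl(1-\frac{(-1)^{a-b}}{x-y}\Bigr).
\]
The product of these equations is the square of~\eqref{off}. The signs agree as well, because for
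$l<k$ one has $\sigma_k(\kappa^{+l})=\sigma_k(\kappa)$ and
$\sigma_l(\kappa^{+k})=(-1)^{\pa k\pa l}\sigma_l(\kappa)$.
\end{proof}

The proof of the theorem needs nothing more about the $G_k$. To identify them with the expressions
of~\cite{SV}, we write them in the labels~\eqref{hw}.

\begin{prop}
\label{labels}
Let $i$ run over $1,\ldots,m$ and $j$ over $1,\ldots,n$. For $1\le k\le m$,
\begin{align}
G_k(\lambda)^2={}&\phi_k(\lambda_k-k+1)\,(\lambda_k-k+m-n+1)^{\cE_{m-k}}\,
\frac{\prod_{i\not\equiv k}(\lambda_k-\lambda_i-k+i)}
{\prod_{i\equiv k}(\lambda_k-\lambda_i-k+i+1)}\nonumber\\
&\times\prod_{j:\ m+t_j\equiv k}\frac{\lambda_k+t_j+m-j-k+2}{\lambda_k+t_j+m-j-k+1},
\label{Gk}
\end{align}
where vanishing factors of numerator and denominator are cancelled in pairs. For $1\le k\le n$,
\begin{align}
G_{m+k}(\lambda)^2={}&(t_k-k+n+1)^{\cO_{t_k}}\,(p+t_k+m-k+1)^{\cE_{m+t_k}}\nonumber\\
&\times\frac{\prod_{i\equiv m+t_k}(\lambda_i+t_k+m-i-k+2)}
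{\prod_{i\not\equiv m+t_k}(\lambda_i+t_k+m-i-k+1)}
\prod_{j:\ t_j\not\equiv t_k}\frac{t_j-t_k-j+k}{t_j-t_k-j+k-1}.
\label{Gmk}
\end{align}
\end{prop}

\begin{proof}
Use~\eqref{rows} with $q=m$, and multiply the remaining factors of~\eqref{F} by columns. The factor
of a box in a row $i\equiv a$ cancels that of the box directly below it. So the $t_j$ remaining
boxes of column $j$ contribute
\[
\Bigl(\frac{z+m-j}{z+m-j+1}\Bigr)^{\cE_{m-a}}
\Bigl(\frac{z+t_j+m-j+1}{z+t_j+m-j}\Bigr)^{\cE_{m+t_j-a}},
\]
and this is also correct for $t_j=0$. The first fraction telescopes over $j$, which leaves
\[
F^a_\lambda(z)=\phi_a(z)\,(z+m-n)^{\cE_{m-a}}\,
\frac{\prod_{i\not\equiv a}(z-\lambda_i+i-1)}{\prod_{i\equiv a}(z-\lambda_i+i)}
\prod_{j:\ m+t_j\equiv a}\frac{z+t_j+m-j+1}{z+t_j+m-j}.
\]
For~\eqref{Gk}, take $a=k$ and let $z\to\lambda_k-k+1$. For~\eqref{Gmk}, take $a=m+t_k+1$ and
$z=k-a$. The $m+\cO_{t_k}+\cO_{m+t_k}$ minus signs that arise are even in number.
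\end{proof}

With $\lambda_i=\mu_{ir}$, $t_j=\mu_{m+j,r}$ and the signs~\eqref{sigma}, these are formulas
(3.24)--(3.26) of~\cite{SV}. There a power $u^{\cE}$ is written as $\cE\cdot(u-1)+1$,
and~\eqref{Gk} is split according to the parity of $k$, with some common factors left uncancelled.
One index in the arXiv version of (3.26) is misprinted: the $\mu_{kr}$ in a denominator should be
$\mu_{m+k,r}$. For instance, for $m=2$, $n=1$ and top row $(2,1|1)$, the printed formula gives
$G_3^2=10/3$, whereas~\eqref{diag} and~\eqref{Gmk} both give~5.

\subsection{Structure of $V(p)$ and its character}

\begin{theo}[Stoilova, Van der Jeugt]
\label{main}
The form on $V(p)$ is positive definite, and $V(p)=\bigoplus_{\lambda\in\cH^p}L_\lambda$ as a
$\gl(m|n)$ module. The GZ vectors $|\mu)$ of these summands, which for $m\ge1$ are those with
$\mu_{1r}\le p$, form an orthonormal basis. For $|\mu)\in L_\lambda$,
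\begin{align}
h_k|\mu)&=\Bigl(-(-1)^{\pa k}\frac p2+\sum_{i=1}^k\mu_{ik}-\sum_{i=1}^{k-1}\mu_{i,k-1}\Bigr)|\mu),
\label{acth}\\
c_j^+|\mu)&=\sum_k\ \sum_{|\mu')\in L_{\lambda^{+k}}}C(j;\mu|\mu')\,G_k(\lambda)\,|\mu'),
\label{actp}\\
c_j^-|\mu)&=\sum_k\ \sum_{|\mu')\in L_{\lambda^{-k}}}C(j;\mu'|\mu)\,G_k(\lambda^{-k})\,|\mu').
\label{actm}
\end{align}
The sums run over those $k$ for which $\lambda^{\pm k}\in\cH^p$, and the $G_k$ are given
by~\eqref{G}, or equivalently by~\eqref{Gk} and~\eqref{Gmk} with the signs~\eqref{sigma}.
\end{theo}

\begin{proof}
Define
\[
A(e_j\otimes v)=c_j^+v,\qquad Bv=\sum_je_j\otimes c_j^-v .
\]
By~\eqref{tensor}, $A$ is a module map from $W\otimes V_d$ onto $V_{d+1}$, and $B$ is its adjoint.
For $u,\tilde u\in W\otimes V_d$ we have
\begin{equation}
\langle A\tilde u,Au\rangle=\langle\tilde u,(p-2X)u\rangle
+\langle(1\otimes B)\tilde u,\;P(1\otimes B)u\rangle .
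\label{key}
\end{equation}
Indeed, for $u=e_j\otimes v$ and $\tilde u=e_k\otimes\tilde v$ this is the matrix element
of~\eqref{swap} between $\tilde v$ and $v$.

Let $U_d$ be the orthogonal sum of the $L_\lambda$ with $\lambda\in\cH^p$ and $|\lambda|=d$. Define
the module map
\[
A_d=\sum_{\kappa\to\lambda}G(\kappa,\lambda)\,\iota_{\kappa\lambda}^\dagger:\
W\otimes U_{d-1}\longrightarrow U_d .
\]
It is onto for $d\geq1$, since these $G(\kappa,\lambda)$ are nonzero. We show by induction that
$V_d$ can be identified with $U_d$, as a module with a Hermitian form, in such a way that $A=A_d$ on
$W\otimes V_{d-1}$. This is clear for $d=0$. Assume it up to $d$. Taking adjoints gives
\begin{equation}
B=\sum_{\kappa\to\lambda}G(\kappa,\lambda)\,\iota_{\kappa\lambda}
\qquad\hbox{on }L_\lambda\subset V_d .
\label{B}
\end{equation}

Fix $\nu\in\cH$ with $|\nu|=d+1$. The highest weight vectors of type $\nu$ in $W\otimes V_d$ are
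spanned by the orthonormal vectors $u_\lambda=\iota_{\lambda\nu}v_\nu$, where $\lambda\in\cH^p$ and
$\lambda\to\nu$. By~\eqref{content} and~\eqref{B},
\[
Xu_\lambda=xu_\lambda,\qquad
(1\otimes B)u_\lambda=\sum_{\kappa\to\lambda}G(\kappa,\lambda)\,w_{\kappa\lambda\nu}.
\]
The spaces $W\otimes W\otimes L_\kappa$ are mutually orthogonal and stable under $P$. Two different
diagrams $\lambda,\tl$ below $\nu$ have exactly one common predecessor, $\kappa=\lambda\cap\tl$.
Thus~\eqref{key} and Proposition~\ref{young}, followed by Proposition~\ref{ident}, give
\begin{align*}
\langle Au_\lambda,Au_\lambda\rangle
&=p-2x+\sum_{\kappa\to\lambda}\frac{G(\kappa,\lambda)^2}{x-y}=G(\lambda,\nu)^2,\\
\langle Au_{\tl},Au_\lambda\rangle
&=\beta\,G(\kappa,\lambda)\,G(\kappa,\tl)=G(\lambda,\nu)\,G(\tl,\nu).
\end{align*}
The right hand sides are also the inner products of the vectors $A_{d+1}u_\lambda$. Indeed,
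$A_{d+1}u_\lambda=G(\lambda,\nu)v_\nu$ if $\nu\in\cH^p$, and otherwise both $A_{d+1}u_\lambda$ and
$G(\lambda,\nu)$ vanish.

A contravariant form on a direct sum of modules $L_\nu$ is determined by its values on pairs of
highest weight vectors of the same type. Hence
\[
\langle A\tilde u,Au\rangle=\langle A_{d+1}\tilde u,A_{d+1}u\rangle
\qquad\hbox{for all }u,\tilde u\in W\otimes V_d .
\]
Both $A$ and $A_{d+1}$ map onto nondegenerate spaces, so both have the radical of this form as their
kernel. Therefore $Au\mapsto A_{d+1}u$ is a well defined isometric isomorphism from $V_{d+1}$ to
$U_{d+1}$. This completes the induction.

Written in the GZ bases, $A=A_{d+1}$ is~\eqref{actp} and~\eqref{B} is~\eqref{actm}.
Finally,~\eqref{acth} follows from~\eqref{E} and Fact~3.
\end{proof}

The character of $L_\lambda$ is the supersymmetric Schur function
$s_\lambda({\bf x}|{\bf y})$~\cite{BR}. So the theorem also gives
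\[
{\rm char}\,V(p)=(x_1\cdots x_m)^{-p/2}(y_1\cdots y_n)^{p/2}
\sum_{\lambda\in\cH^p}s_\lambda({\bf x}|{\bf y}),
\]
which is \cite[Theorem~6]{SV}. Its rewriting as a quotient in \cite[Theorem~7]{SV} is a separate
identity for symmetric functions, to which we have nothing to add.

\section{The parastatistics Fock space and the choice of phases}

The parastatistics Fock space of order $p$ is an irreducible module with a vacuum as in
subsection~3.1 and a positive definite inner product for which $(c_j^\pm)^\dagger=c_j^\mp$. By
Theorem~\ref{main} it exists for all $m$, $n$ and $p$, and the action of the para-operators is
\eqref{actp}--\eqref{actm}.

The signs of reduced matrix elements have a meaning only relative to the phases of the CGCs. We have
used the order $W\otimes L_\lambda$, as in the later paper~\cite{pso}, and positive leading
coefficients. In~\cite{SV} the CGCs are quoted from the tables of~\cite{CGC}, which use the order
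$L_\lambda\otimes W$. We have neither used nor rechecked those tables. Instead we show how the
theorem reads for an arbitrary table of real CGCs, in either order. Let $\tau_k(\lambda)$ be the
sign of its leading coefficient for $\lambda\to\lambda^{+k}$.

For the order $W\otimes L_\lambda$, Schur's lemma shows that the table is
$\tau_k(\lambda)\,C(j;\mu|\mu')$. For the other order, grade $|\mu)$ by its paraboson number
$N(\mu)$, the eigenvalue of $\sum_{j>m}E_{jj}$. On $v_\lambda$ this number is
$N_\lambda=t_1+\cdots+t_n$. Applying the graded transposition shows that the table is then
\[
\tau_k(\lambda)\,(-1)^{\pa kN_\lambda+\pa jN(\mu)}\,C(j;\mu|\mu').
\]
Now let $\epsilon_1,\ldots,\epsilon_r$ be fixed signs. Multiplying every basis vector $|\mu)$ by
\[
(-1)^{N(\mu)(N(\mu)-1)/2},\qquad (-1)^{N_\lambda(N_\lambda-1)/2},\qquad\hbox{or}\qquad
\prod_k\epsilon_k^{\mu_{kr}}
\]
multiplies the coefficients in~\eqref{actp} by $(-1)^{\pa jN(\mu)}$, $(-1)^{\pa kN_\lambda}$ or
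$\epsilon_k$, respectively.

Consequently, after a change of signs of the basis vectors, \eqref{acth}--\eqref{actm} hold for any
table, with $G_k(\lambda)$ replaced by $\tau_k(\lambda)G_k(\lambda)$. They hold with $G_k$ unchanged
whenever $\tau_k(\lambda)$ has the form $\epsilon_k$ or $\epsilon_k(-1)^{\pa kN_\lambda}$. For
$m=n=1$ the last case gives the solution found in~\cite{NS}.

\section{Summary and conclusion}

The structure of $V(p)$ is determined by the Gram matrices of the highest weight vectors
$Au_\lambda$. Relation~\eqref{key} and Young's orthogonal form express these matrices through the
preceding level. The identities~\eqref{diag} and~\eqref{off} show that their entries are
$G(\lambda,\nu)G(\tl,\nu)$. So each matrix is positive semidefinite of rank at most one, and it
vanishes exactly when $\nu_1>p$. This one fact gives unitarity, the multiplicity free branching and
the matrix elements. The triple relations need no verification, since the argument takes place
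inside $V(p)$ throughout.

The proof also shows that the squared reduced matrix elements depend only on $p$, the diagram and
the added box, and not on $m$ and $n$. The formulas for $\so(2m+1)$, $\osp(1|2n)$ and
$\osp(2m+1|2n)$ all come from the product~\eqref{F}, multiplied out by rows, by columns, or partly
in each way.

\end{document}
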